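\documentclass[10pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[]{Fiberwise dualizable spectra over $BG$ and finite $G$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bS}{\mathbb{S}}\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bF}{\mathbb{F}}\newcommand{\bG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sp}{\mathcal{S}p}\newcommand{\sma}{\wedge}\newcommand{\arr}{\longrightarrow}
\DeclareMathOperator*{\colim}{colim}
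\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\maketitle

\begin{abstract}
We determine which fiberwise dualizable spectra over the classifying space of a finite group $G$ are homotopy retracts of finite $G$-spectra. The property is detected on the cyclic subgroups of prime power order, and it holds exactly when the Tate diagonals lift to homotopy fixed points after a suspension. In particular, every homotopy coherent action of $G$ on a finite complex is stably dominated by a cellular action on a finite complex. We also prove a categorical form of the Segal conjecture: for a $p$-group $P$, compact $p$-adic $P$-spectra satisfy descent for a family of subgroups if and only if the family contains every cyclic subgroup.
\end{abstract}

\tableofcontents

\section{Introduction}

A parametrized spectrum can be dualizable in two senses \cite{MS}. Costenoble-Waner dualizability is a finiteness condition on the total object, and fiberwise dualizability is a finiteness condition on the fibers. The first has a geometric explanation. Using their Morita equivalence between spectra over $BG$ and $\Sigma^\infty_+G$-modules, Lind and Malkiewich identified the Costenoble-Waner dualizable spectra with the homotopy retracts of finite cell spectra \cite[Theorem 1.3]{LM}. In this paper we address the same question for the second notion, when $G$ is a finite group.

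Under the Morita equivalence, a fiberwise dualizable spectrum over $BG$ is a finite spectrum with a homotopy coherent action of $G$. The examples supplied by geometry are the Borel constructions of the \emph{finite $G$-spectra} $S^{-U}\sma\Sigma^\infty K$, where $U$ is a representation and $K$ is a finite based $G$-CW complex. We call a spectrum over $BG$ \emph{geometric} if it is a retract, in the homotopy category, of one of these. It is well known that there are other examples: over $BC_p$ one may multiply the sphere bundle of a line bundle by any $p$-adic integer. Our main result says that all obstructions to being geometric occur over cyclic groups, and it identifies the structure that the other examples lack.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and let $X$ be a fiberwise dualizable spectrum over $BG$. The following are equivalent.
\begin{enumerate}[(a)]
\item $X$ is geometric.
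\item The pullback of $X$ to $BK$ is geometric for every cyclic subgroup $K\le G$ of prime power order.
\item For each prime $p$ dividing $|G|$ there is a representation $U$ of $G$ such that the Tate diagonal $Y\to (Y^{\sma p})^{tC_p}$ of $Y=S^U\sma X$ lifts to $(Y^{\sma p})^{hC_p}$, as a map of spectra with $G$-action.
\end{enumerate}
\end{theorem}

The obstructions over a cyclic group can be listed. They are read off from Steenrod operations in Borel cohomology (Definition \ref{def:exponent}).

\begin{theorem}\label{thm:exponents}
Let $K$ be a nontrivial cyclic $p$-group, and let $X$ be a fiberwise dualizable spectrum over $BK$ that is geometric over the maximal subgroup of $K$. Then $X$ has a finite set of \emph{exponents} in $\bZ_p/\bZ$, and $X$ is geometric if and only if it has no nonzero exponent. Every finite subset of $\bZ_p/\bZ$ occurs.
\end{theorem}

The diagonal of a space verifies condition (c). Hence the question of realizing homotopy actions by actions on finite complexes always has a positive answer stably, up to retracts.

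\begin{corollary}\label{cor:spaces}
If $E\to BG$ is a fibration whose fiber has finitely generated total integral homology, then the fiberwise suspension spectrum $\Sigma^\infty_{BG}E_+$ is geometric.
\end{corollary}

Theorem \ref{thm:main} can also be read as a statement about genuine equivariant spectra. For a finite $p$-group $P$, let $\Sp^P_p$ be the $\infty$-category of compact modules over the $p$-complete sphere in genuine $P$-spectra. The Segal conjecture, proved by Carlsson \cite{Ca}, says that the \emph{morphisms} of $\Sp_p^P$ are determined by the underlying spectra with $P$-action. We determine how much more is needed to recover the \emph{objects}.

\begin{theorem}\label{thm:descent}
Let $P$ be a finite $p$-group and let $\cF$ be a nonempty family of subgroups of $P$. The restriction functor
\[
\Sp^P_p\arr \lim_{P/K,\ K\in\cF}\Sp^K_p
\]
to the limit over the orbit category of $\cF$ is an equivalence if and only if $\cF$ contains every cyclic subgroup.
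\end{theorem}

With coefficients in a field the question does not arise, because permutation modules generate the bounded derived category; see Mathew's appendix to \cite{Tr}, and \cite{BG}. Over the sphere, the closest earlier work is that of Krause \cite{Kr}. He glues compact $G$-spectra from finite spectra with actions of Weyl groups, and then avoids the analysis of these by linearizing. Grodal and Smith have announced a classification of homotopy actions on spheres \cite{GS}. The recent extensions of the Segal conjecture \cite{BS,Su,Ni} allow infinite spectra, with trivial or permutation actions, whereas we allow an arbitrary action on a finite spectrum.

Several ingredients of the proof have classical sources. The functor $\Psi$ of \S\ref{sec:weights} is an inverse to the Singer construction, and our computation of $\Ext$ groups is a reformulation of those in \cite{LDMA,AGM}. The argument of \S\ref{sec:elementary} is modeled on Gieseker's theory of stratified bundles and their exponents \cite{Gi}. For unstable modules, the corresponding structure theorem is due to Dwyer and Wilkerson \cite{DW}. The induction over subgroups is in the spirit of \cite{Ca}, and the use of a lifted Tate diagonal as a substitute for an underlying space is in the spirit of Yuan \cite{Yu}.

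\subsection*{Outline} We work at one prime until the last section. In \S\ref{sec:cellular} we introduce cellular objects, the $p$-complete counterpart of geometric ones. In \S\ref{sec:weights} we attach $p$-adic weights to a spectrum over $BC_p$ and show that they control its Tate construction. In \S\ref{sec:elementary} we prove the main algebraic result, on Steenrod modules over the cohomology of an elementary abelian group. In \S\ref{sec:pgroups} we show that cellularity is detected on cyclic subgroups and deduce Theorem \ref{thm:descent}. We treat diagonals in \S\ref{sec:diagonals}. In \S\ref{sec:integral} we assemble the primes and prove the remaining results stated above.

\subsection*{Conventions} We use $\infty$-categories, and we identify spectra over $BG$ with spectra with $G$-action \cite[Theorem 1.1]{LM}. We write $\bS$ for the $p$-complete sphere. Until \S\ref{sec:integral}, all spectra are $\bS$-modules and smash products are taken over $\bS$. We write $H$ for $H\bF_p$, take cohomology with coefficients in $\bF_p$, and set $H^*_G(X)=H^*(X_{hG})$. Representations are complex, $\bar\rho_G$ is the reduced regular representation, and $W_GQ=N_G(Q)/Q$.

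\section{Cellular objects and geometric fixed points}\label{sec:cellular}

Let $\cD(G)$ be the $\infty$-category of perfect $\bS$-modules with an action of the finite group $G$. We call $X\in\cD(G)$ \emph{cellular} if it lies in the thick subcategory generated by the objects $\bS[G/K]$, and \emph{cellular on $K$} if its restriction to $K$ is cellular. Cellular objects include $\bS[T]$ for every finite $G$-CW complex $T$. They are closed under restriction, induction, inflation, smash products and duals. If $P$ is a Sylow $p$-subgroup of $G$, then $X$ is a retract of $G_+\sma_P X$, so $X$ is cellular as soon as it is cellular on $P$.

For a finite $p$-group $P$, the map from the genuine $P$-fixed points of the sphere spectrum to the homotopy fixed points is a $p$-adic equivalence \cite{Ca}. Its source has finite type, so the $p$-completion of the source is obtained by smashing with $\bS$. It follows that $Y\simeq F(EP_+,Y)$ for every $Y\in\Sp^P_p$. Thus the forgetful functor identifies $\Sp^P_p$ with the full subcategory of cellular objects in $\cD(P)$.

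Let $X$ be any $\bS$-module with $G$-action and let $Q\le G$ be a $p$-subgroup. We write $\Phi^QX$ for the geometric fixed points of $F(EG_+,X)$, so that
\[
\Phi^QX\simeq\colim_m\,(X\sma S^{m\bar\rho_Q})^{hQ}.
\]
This is an exact, lax symmetric monoidal functor to spectra with $W_GQ$-action. It vanishes on objects induced from proper subgroups of $Q$, and it is the Tate construction $X^{tQ}$ when $|Q|=p$. By the previous paragraph, $\Phi^Q\bS[T]\simeq\bS[T^Q]$ for a finite $G$-CW complex $T$. If $Q$ is normal in a $p$-subgroup $K$, there is a natural map
\begin{equation}\label{eq:iterate}
\Phi^KX\arr\Phi^{K/Q}\Phi^QX,
\end{equation}
equivariant for the common normalizer of $Q$ and $K$.

\begin{lemma}\label{lem:phi}
Let $X\in\cD(G)$.
\begin{enumerate}[(i)]
\item If $X$ is cellular on $Q$, then $\Phi^QX\in\cD(W_GQ)$, and the map $\Phi^QX\sma\Phi^QY\to\Phi^Q(X\sma Y)$ is an equivalence for every $\bS$-module $Y$ with $G$-action.
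\item If $X$ is cellular on $K$, then $\Phi^QX$ is cellular on $K/Q$ and \eqref{eq:iterate} is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Each assertion depends only on the restriction of $X$ to $Q$ or $K$, and defines a thick subcategory. Each holds for orbits by the formula for $\Phi^Q\bS[T]$ and the vanishing of $\Phi^Q$ on induced objects.
\end{proof}

We now recall the basic non-cellular objects. Let $SL_1\bS$ be the identity component of $GL_1\bS$. Its homotopy groups are finite $p$-groups, so $[BG,BSL_1\bS]$ is an inverse limit of finite abelian $p$-groups and hence a $\bZ_p$-module. A virtual representation $U$ gives the element $\Sigma^{-2\dim U}S^U$ of this group. For $\alpha\in\bZ_p$ we write $S^{[\alpha U]}\in\cD(G)$ for $\alpha$ times this element. It is invertible, it has a Thom class of degree zero, and its formation commutes with restriction and inflation.

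\section{The weights of a spectrum over $BC_p$}\label{sec:weights}

Let $C$ be a group of order $p$ with a faithful character $L$, and let $\cA$ be the Steenrod algebra. For odd $p$ we have $H^*(BC)=\bF_p[x]\otimes E(y)$, and we put $\nu=|x|=2$. For $p=2$ we have $H^*(BC)=\bF_2[x]$, we put $\nu=|x|=1$, and we omit $y$, $g$ and $\tau_i$ from all formulas. Set $\widehat H=H^*(BC)[x^{-1}]$.

The algebra $\cA$ is the union of the finite Hopf subalgebras $\cA_r$ dual to
\[
\bF_p[\xi_1,\dots,\xi_r]/(\xi_i^{p^{r+1-i}})\otimes E(\tau_0,\dots,\tau_r).
\]
Let $\bG_r$ be the affine supergroup scheme of substitutions
\[
(x,y)\longmapsto(f(x),\lambda y+g(x)),\qquad f(T)=\sum_{i=0}^r\xi_iT^{p^i},\quad g(T)=\sum_{i=0}^r\tau_iT^{p^i},
\]
where $\lambda$ is a unit, $\xi_0=\lambda^\nu$, the $\tau_i$ are odd, and $\xi_i^{p^{r+1-i}}=0$ for $i\geq1$. By Milnor's description of the dual Steenrod algebra \cite{Mi}, graded $\cA_r$-modules are the same as representations of $\bG_r$ in which $\lambda=-1$ acts by parity. The diagonal substitutions act in degree $j$ by $\lambda^j$, and the action on $\widehat H$ is the displayed one.

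Let $S_r\subset\bG_r$ be the stabilizer of the point $(x,y)=(1,0)$, defined by $f(1)=1$ and $g(1)=0$. Put $\wp(T)=T-T^p$. For a point of $S_r$ there are unique additive polynomials $\bar f$ and $\bar g$ with $\wp\circ f=\bar f\circ\wp$ and $g=\bar g\circ\wp$.

\begin{lemma}\label{lem:stabilizer}
The homomorphism $(f,g,\lambda)\mapsto(\bar f,\bar g,\lambda)$ is an isomorphism from $S_r$ to the subgroup of $\bG_{r-1}$ on which $\lambda^{\nu p^r}=1$.
\end{lemma}

\begin{proof}
The coefficients of $\bar g$ are $\bar\tau_i=\tau_0+\dots+\tau_i$, and $g(1)=0$ says that $\bar\tau_r=0$. For $f$ we use the coordinates $\sigma_i=\xi_i+\dots+\xi_r$. The defining relations become $\sigma_0=1$ and $\sigma_i^{p^{r+1-i}}=0$ for $1\le i\le r+1$. The coefficients of $\bar f$ are $\bar\xi_i=\sigma_i^p-\sigma_{i+1}$, and these equations can be solved recursively for the $\sigma_i$. In terms of the $\bar\xi_i$, the relations read $\bar\xi_0^{p^r}=1$ and $\bar\xi_i^{p^{r-i}}=0$ for $1\le i\le r$. Finally, $\bar\xi_0=\xi_0$.
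\end{proof}

So a representation of $S_r$ is a $\bZ/\nu p^r$-graded $\cA_{r-1}$-module. The grading is given by the subgroup $\mu_{\nu p^r}$ on which $\bar g=0$ and $\bar f=cT$, where $c=\lambda^\nu$. Explicitly, this subgroup consists of the substitutions with $g=0$ and
\begin{equation}\label{eq:fc}
f_c(T)=cT+\sum_{i=1}^r\bigl(c^{p^i}-c^{p^{i-1}}\bigr)T^{p^i}.
\end{equation}
Since $f_c$ fixes $\bF_p$ and $\wp\circ f_c=c\,\wp$, we have the polynomial identity
\begin{equation}\label{eq:norm}
\prod_{i\in\bF_p}\frac{f_c(T+i)}{T+i}=c.
\end{equation}

Let $M$ be a graded $H^*(BC)$-module with an action of $\cA$ satisfying the Cartan formula. We define
\[
\Psi(M)=M/(x-1,y)M,
\]
which depends only on $M[x^{-1}]$. The orbit map $\bG_r\to\Spec\widehat H$ is faithfully flat, as it is so already on $\bG_0$. By descent, $\Psi$ is an equivalence from graded $\widehat H$-modules with compatible $\cA_r$-action to representations of $S_r$. In particular $\Psi$ is exact.

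The gradings of $\Psi(M)$ by $\bZ/\nu p^r$ refine each other as $r$ grows. Put $\Lambda=\lim_r\bZ/\nu p^r$. For $\delta\in\Lambda$, let $\Psi_\delta(M)$ be the colimit, along the projections, of the summands of degree $\delta$ modulo $\nu p^r$. We call $\delta$ a \emph{weight} of $M$ if $\Psi_\delta(M)\neq0$. The functors $\Psi_\delta$ are exact, and $\Psi_{\bZ}(M)=\bigoplus_{j\in\bZ}\Psi_j(M)$ is a graded $\cA$-module. If $\Psi(M)$ is finite-dimensional, it is the direct sum of the $\Psi_\delta(M)$. We define in the same way the weights of any vector space with compatible actions of the groups $\mu_{\nu p^r}$. An example is $M/(x-1)M$, of which $\Psi(M)$ is a quotient.

For a spectrum $Y$ with $C$-action, we write $\Psi(Y)=\Psi(H^*_C(Y))$ and speak of the weights of $Y$. The sphere $\Sigma^d\bS$ has the single weight $d$. A substitution multiplies the Thom class of $S^{[\alpha L]}$ by $(f(x)/\xi_0x)^{2\alpha/\nu}$. This is standard for $\alpha\in\bZ$, and it extends to $\bZ_p$ because $\cA_r$ acts trivially on the Thom class of a $p^j$-th smash power when $j$ is large. Hence smashing with $S^{[\alpha L]}$ translates all weights by $-2\alpha$. The map $\alpha\mapsto-2\alpha$ induces an isomorphism $\bZ_p/\bZ\cong\Lambda/\bZ$.

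\begin{lemma}\label{lem:unstable}
If $M$ is unstable, then all weights of $M/(x-1)M$ are nonnegative integers.
\end{lemma}

\begin{proof}
Let $z\in M$ have degree $\nu a+\varepsilon$, with $0\le\varepsilon<\nu$. In terms of the Milnor basis, a substitution with $g=0$ sends $z$ to
\[
\lambda^\varepsilon\sum_I\xi_0^{a-|I|}\xi_1^{i_1}\cdots\xi_r^{i_r}\,\mathrm P^Iz,\qquad |I|=i_1+\dots+i_r.
\]
By instability only the terms with $|I|\le a$ occur. By \eqref{eq:fc}, the element $f_c(z)$ therefore involves only monomials $\lambda^\varepsilon c^b$ in which $b$ is a sum of $a$ powers of $p$. The set $J=\{0,1,p,p^2,\dots\}$ is compact in $\bZ_p$. So $\varepsilon+\nu(J+\dots+J)$, with $a$ summands, is a closed subset of $\Lambda$ consisting of nonnegative integers. If $\delta$ lies outside this set, then the component of $z$ in degree $\delta$ modulo $\nu p^r$ vanishes for large $r$.
\end{proof}

\begin{proposition}\label{prop:adams}
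Let $Y$ be a bounded below spectrum with $C$-action whose mod $p$ homology has finite type. Suppose that $Y$ has no integer weight less than the integer $d$. Then $Y^{tC}$ is $d$-connective. If moreover $d$ is a weight of $Y$, then there is a $C$-map $\Sigma^dS^{-mL}\to Y$, for some $m$, that is nonzero on $\Psi$.
\end{proposition}

\begin{proof}
Put $M=H^*_C(Y)[x^{-1}]$. The spectrum $Y^{tC}$ is $p$-complete, and it is the limit of the tower $\Sigma(Y\sma S^{-mL})_{hC}$ \cite[\S16]{GM}. The inverse limit of the Adams spectral sequences of this tower is a natural, strongly convergent spectral sequence
\[
E_2^{s,t}=\Ext^s_\cA(\Sigma M,\Sigma^t\bF_p)\Longrightarrow\pi_{t-s}Y^{tC};
\]
see \cite{CMP} or \cite[Proposition 2.2]{LNR}. We claim that
\begin{equation}\label{eq:ext}
E_2^{s,t}\cong\Ext^s_\cA(\Psi_\bZ(M),\Sigma^t\bF_p).
\end{equation}
The residue map $\widehat H\to\Sigma^{-1}\bF_p$ is $\cA$-linear, and it identifies $\widehat H$ with the coinduced module $\Hom(\widehat H,\Sigma^{-1}\bF_p)$. By adjunction and the equivalence $\Psi$, we obtain isomorphisms
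\[
\Ext^s_{\cA_r}(\Sigma M,\Sigma^t\bF_p)\cong\Ext^s_{S_r}(\Psi(M),\Sigma^t\bF_p)
\]
that are compatible with restriction from $r+1$ to $r$. The left side is dual to a Tor group, and Tor commutes with the union of the $\cA_r$, so its inverse limit is $E_2^{s,t}$. By Lemma \ref{lem:stabilizer}, the right side is dual to the homology of the bar complex $\bar\cA_{r-1}^{\otimes s}\otimes\Psi(M)$ in degree $t$ modulo $\nu p^r$. The colimit of these complexes is the bar complex $\bar\cA^{\otimes s}\otimes\Psi_\bZ(M)$ in degree $t$. This proves \eqref{eq:ext}.

Consequently $E_2^{s,t}=0$ for $t-s<d$, which gives the first assertion. If $d$ is a weight, then $E_2^{0,d}$ is nonzero and consists of permanent cycles. So some element of $\pi_dY^{tC}=\colim_m\pi_d(Y\sma S^{mL})^{hC}$ has Adams filtration zero. A map representing it is nonzero on the $E_2$-term, and hence on $\Psi$.
\end{proof}

\begin{proposition}\label{prop:orderp}
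An object $X\in\cD(C)$ is cellular if and only if all its weights are integers.
\end{proposition}

\begin{proof}
The objects with integer weights form a thick subcategory containing $\bS$ and $\bS[C]$. For the converse we use induction on the dimension of $\Psi(X)$, which is finite. If $\Psi(X)=0$, then $H^*_C(X)$ is finite. Since $\bS[C]$ is connective and $\pi_0\bS[C]$ is local, a minimal cell structure on $X$ as an $\bS[C]$-module then has finitely many cells. Otherwise, let $d$ be the least weight of $X$. Proposition \ref{prop:adams} gives a map $\Sigma^dS^{-mL}\to X$ that is surjective on $\Psi$, since $\Psi(\Sigma^dS^{-mL})$ is one-dimensional. Its cofiber is cellular by induction, and so $X$ is cellular.
\end{proof}

\section{Steenrod modules for elementary abelian groups}\label{sec:elementary}

Let $V$ be an elementary abelian $p$-group of rank $n$. Let $R=\bF_p[x_1,\dots,x_n]$ be the usual polynomial subalgebra of $H^*(BV)$, with generators of degree $\nu$. We identify $V$ with the set of $\bF_p$-points of $\Spec R$. Let $e\in R$ be the product of the nonzero linear forms, one from each line. We write $R_Q$ and $e_Q$ for the same objects attached to a subgroup $Q\le V$.

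In this section we use only the algebra $\cP$ of reduced powers, where $\cP=\cA$ if $p=2$, and its subalgebras $\cP_r=\cP\cap\cA_r$. A \emph{module} is a finitely generated graded $R$-module with an action of $\cP$ satisfying the Cartan formula. For odd $p$ a module splits into its even and odd parts. We treat these separately, and regrade degrees $2j$ and $2j+1$ as $j$. Thus the $x_i$ now have degree one and weights lie in $\bZ_p$. For odd $p$, a weight $j$ stands for the weight $2j$ or $2j+1$ of \S\ref{sec:weights}.

The substitutions $f$ act on every module, semilinearly with respect to $x_i\mapsto f(x_i)$. The annihilator of a module is a $\cP$-stable ideal. We will use Serre's theorem that a nonzero homogeneous $\cP$-stable ideal of $R$ contains a product of nonzero linear forms \cite{Se}.

The substitution $f_c$ fixes every point $v\in V$. So the fiber $M_v$ of a module $M$ at $v$ is a finite-dimensional representation of each group $\mu_{p^r}$, and is therefore graded by $\bZ_p$. We call $M$ \emph{integral} if the weights of $M_v$ are integers for all $v\in V$.

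\begin{lemma}\label{lem:integral}
Integral modules are closed under submodules, quotients and extensions. If $X\in\cD(V)$ is cellular on every subgroup of order $p$, then $H^*_V(X)$ is integral.
\end{lemma}

\begin{proof}
Taking fibers is right exact, which handles quotients and extensions. Let $\mathfrak m$ be the ideal of $v$. By the Artin-Rees lemma, the fiber at $v$ of a submodule of $M$ is a subquotient of some $M/\mathfrak m^jM$. Since $f_c$ acts on $\mathfrak m/\mathfrak m^2$ by $c$, the weights of $M/\mathfrak m^jM$ are integer translates of those of $M_v$.

We prove the second assertion by induction on $n$. For $n\le1$ it holds for orbits, and hence for all cellular objects. For $n\geq2$, a given point $v$ lies in the kernel $Q$ of a nontrivial character $L$. The fiber of $H^*_V(X)$ at $v$ is unchanged if we divide by the Euler class of $L$. The resulting quotient embeds in $H^*_V(X\sma S(L)_+)$. This module is an extension of subquotients of shifts of $H^*_Q(X)$, so it is integral.
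\end{proof}

\begin{proposition}\label{prop:structure}
Every integral module has a finite filtration whose quotients embed in modules of the form $\Sigma^dR_Q[e_Q^{-1}]$, with $d\in\bZ$ and $Q\le V$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Since modules are noetherian, it suffices to show that a nonzero integral module $M$ has a nonzero submodule with such a filtration.

The $R$-torsion submodule of $M$ is $\cP$-stable, because $p^r$-th powers in $R$ are $\cP_r$-invariant. If it is nonzero, then by Serre's theorem some nonzero linear form $\ell$ has a nonzero kernel on $M$. This kernel is $\cP$-stable, as $f(\ell)/\ell$ is a unit, and the inductive hypothesis applies to it. So we may assume that $M$ is torsion-free. We may also assume that it has no nonzero submodule of smaller rank. Let $F$ be the fraction field of $R$ and put $\cE=M\otimes_RF$.

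\smallskip\noindent\emph{Step 1: invariant bases.} Fix $s$ and $j\in\bZ/p^s$. Consider the $F$-span in $\cE$ of the homogeneous $\cP_r$-invariant elements of $M$ whose degree is $j$ modulo $p^s$. This subspace is $\cP_r$-stable and decreases with $r$. Its eventual value is therefore $\cP$-stable, so it is either $0$ or $\cE$. The augmentation ideal of $\cP_r$ is nilpotent, so $M$ has nonzero $\cP_r$-invariants for all $r$. Hence for each $s$ the value $\cE$ occurs for some $j$. By compactness there is $\delta\in\bZ_p$ with the following property: for every $r$, the space $\cE$ has a basis $(m_i)$ of homogeneous $\cP_r$-invariant elements whose degrees are $\delta$ modulo $p^r$.

\smallskip\noindent\emph{Step 2: differential operators.} Let $f=\sum\xi_iT^{p^i}$ be an additive polynomial over an $F$-algebra $F'$, and suppose that $f-T$ has nilpotent coefficients. It induces a map $f\colon\cE\to\cE\otimes_FF'$. For $r$ large and $(m_i)$ as above, this map sends $\sum\phi_im_i$ to $\xi_0^\delta\sum\phi_i(f(x))m_i$. We put
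\[
\nabla_f=\xi_0^{-\delta}\,\Bigl(\frac{e(f(x))}{e(x)}\Bigr)^{\delta}f .
\]
The $p$-adic powers make sense because both bases are $1$ modulo nilpotents. Choose an integer $a\equiv\delta$ modulo $p^r$, with $r$ large. In the basis $(e^{-a}m_i)$, the operator $\nabla_f$ is the substitution $\phi(x)\mapsto\phi(f(x))$ applied to each coefficient. In particular, it depends only on the point $f(x)=(f(x_1),\dots,f(x_n))$.

Given nilpotent variables $\epsilon_1,\dots,\epsilon_n$, we can arrange that $f(x)=x+\epsilon$ by taking $f=T+\sum_{j<n}\eta_jT^{p^j}$ and solving
\begin{equation}\label{eq:moore}
\sum_{j=0}^{n-1}\eta_jx_i^{p^j}=\epsilon_i,\qquad 1\le i\le n.
\end{equation}
The determinant of this system is the Moore determinant, a nonzero scalar multiple of $e$. Writing $\nabla_f=\sum_I\epsilon^I\partial^{[I]}$ defines operators $\partial^{[I]}$ of degree $-|I|$ that preserve $M[e^{-1}]$. To any finite order they act coefficientwise in a suitable basis, so they satisfy the usual relations among divided power derivatives.

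\smallskip\noindent\emph{Step 3: the poles are bounded.} Fix a nonzero linear form, which we may take to be $x_n$. Put $\cO=R_{(x_n)}$ and $M_\cO=M\otimes_R\cO$. Take $\epsilon_n=(c-1)x_n$ with $c-1$ nilpotent, and divide the last equation of \eqref{eq:moore} by $x_n$. The determinant becomes a unit of $\cO$, so $f$ has no pole along $x_n=0$. The last equation also shows that $\xi_0\equiv c$ modulo $x_n$. Hence $M_\cO$ is preserved by the operators $x_n^i\partial_n^{[i]}$, and by $\partial_j^{[i]}$ for $j<n$.

Now set $\epsilon_j=0$ for $j<n$. Then $\nabla_f=\sum_i(c-1)^ix_n^i\partial_n^{[i]}$ defines an action of $\mu_{p^r}$ on $M_\cO$ for every $r$. For $i<p^r$, the operator $x_n^i\partial_n^{[i]}$ acts in weight $j$ by the scalar $\binom ji$. Modulo $x_n$ we have $e(f(x))/e(x)\equiv c\equiv\xi_0$, so that $\nabla_f\equiv f$.

By the inductive hypothesis applied to $M/x_nM$, the space $M_\cO/x_nM_\cO$ is filtered by finitely many shifts $\Sigma^d$ of the fraction field of $R/x_n$. Since $f$ fixes $x_1,\dots,x_{n-1}$, it acts on such a quotient by $c^d$. Choose $b$ with $|d|\le b$ for all these $d$. The weights of $x_n^aM_\cO/x_n^{a+1}M_\cO$ then lie in the interval $[a-b,a+b]$. For $b\le a<i-b$ they lie in $[0,i)$, where $\binom ji=0$. Representations of $\mu_{p^r}$ are semisimple, so $x_n^i\partial_n^{[i]}$ carries $x_n^bM_\cO$ into $x_n^{i-b}M_\cO$. We conclude that
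\[
\partial^{[I]}(x_n^bM_\cO)\subset x_n^{-b}M_\cO\qquad\text{for all }I.
\]

\smallskip\noindent\emph{Step 4: a horizontal element.} Choose $b$ large enough for all linear forms, and choose a nonzero homogeneous $z\in e^bM$. The $\bF_p$-span of the elements $\partial^{[I]}z$ does not depend on the choice of linear coordinates, and it is closed under all $\partial^{[I]}$. By Steps 2 and 3, it lies in $e^{-b}M_{\mathfrak p}$ for every prime $\mathfrak p$ of height one. It therefore lies in $e^{-b}$ times the reflexive hull of $M$, which is bounded below. Let $z_0$ be a nonzero element of least degree in this span. Then $\partial^{[I]}z_0=0$ for $I\neq0$, so $\nabla_fz_0=z_0$ for all $f$.

Choose $a$ so that $z_1=e^az_0$ lies in $M$. Then
\[
f(z_1)=\xi_0^\delta\,\Bigl(\frac{e(f(x))}{e(x)}\Bigr)^{a-\delta}z_1 ,
\]
so $Rz_1$ is a submodule of $M$, and it is integral by Lemma \ref{lem:integral}. Let $v\in V$ be nonzero, and let $h$ be the number of factors of $e$ that vanish at $v$. There are $p^{n-1}$ other factors. Taking $f=f_c$ shows that the weight of $Rz_1$ at $v$ is $\delta+(a-\delta)h$. Taking $f=cT$ shows that the degree of $z_1$ is $\delta+(a-\delta)(h+p^{n-1})$. Both numbers are integers. Hence $p^{n-1}\delta\in\bZ$, and therefore $\delta\in\bZ$. Now $e^{\delta-a}z_1$ is $\cP$-invariant, so $Rz_1$ embeds in a shift of $R[e^{-1}]$.
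\end{proof}

\begin{corollary}\label{cor:bounded}
Let $M$ be an integral module and let $x\in R$ be a nonzero linear form. Then the weights of $M/(x-1)M$ are integers, and they are bounded below.
\end{corollary}

\begin{proof}
The functor $M\mapsto M/(x-1)M$ is exact on graded modules. By Proposition \ref{prop:structure} we may therefore take $M=\Sigma^de_Q^{-m}R_Q$, and we may assume that $x$ is nonzero on $Q$. The module $R_Q$ is unstable, so Lemma \ref{lem:unstable} applies to it. The factors of $e_Q$ other than $x$ can be grouped into sets $\{\ell+ix\}_{i\in\bF_p}$. By \eqref{eq:norm}, modulo $x-1$ the substitution $f_c$ multiplies the generator $e_Q^{-m}$ by an integer power of $c$. Thus the weights for $M$ are a translate of those for $R_Q$ by an integer.
\end{proof}

\section{The case where $G$ is a $p$-group}\label{sec:pgroups}

In this section $P$ is a finite $p$-group, $N$ is a subgroup of index $p$, and $L$ is a faithful character of $C=P/N$. We return to the gradings and weights of \S\ref{sec:weights}. Our plan is to show that $\Phi^N$ loses no information, modulo induced objects, on objects that are cellular on proper subgroups. The following estimate is the key point.

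\begin{lemma}\label{lem:connectivity}
Let $X\in\cD(P)$ be cellular on every subgroup of order $p$, and let $U$ be a nonzero representation of $P$ with $U\otimes L\cong U$. There is an integer $d$ such that, for all $m\geq0$, the weights of the spectrum with $C$-action $(X\sma S^{mU})_{hN}$ are integers that are at least $2m-d$.
\end{lemma}

\begin{proof}
Put $Y=X\sma S^{mU}$. The weights in question are those of $H^*_P(Y)$. Following Quillen \cite[\S6]{Qu}, embed $P$ in a unitary group $\mathrm U(k)$ and let $T=\mathrm U(k)/\mu_p^k$. This is a finite $P$-CW complex with elementary abelian isotropy groups, and $H^*_P(Y)$ embeds in $H^*_P(Y\sma T_+)$ by the Leray-Hirsch theorem. Filtering $T$ by cells, we reduce to estimating the weights of $H^*_V(Y)$ for elementary abelian subgroups $V\le P$.

If $V\le N$, then $x$ acts as zero and there are no weights. Otherwise we write $H^*_V(Y)=H^*_V(X)\,u^m$, where $u$ is the Thom class of $U$. The characters occurring in $U|_V$ fall into orbits of size $p$ under tensoring with $L$. By \eqref{eq:norm}, modulo $x-1$ the class $u$ has weight $2\dim U/p\geq2$. The weights of $H^*_V(X)$ are integers and are bounded below, by Lemma \ref{lem:integral} and Corollary \ref{cor:bounded}. The estimate follows.
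\end{proof}

\begin{proposition}\label{prop:key}
Let $X\in\cD(P)$ be cellular on every proper subgroup, and let $\alpha\in\bZ_p$. Then the natural map
\[
\Phi^P(X\sma S^{[\alpha L]})\arr(\Phi^NX\sma S^{[\alpha L]})^{tC}
\]
is an equivalence.
\end{proposition}

\begin{proof}
We have $\bar\rho_P=U\oplus\bar\rho_C$, where $U$ is induced from $\bar\rho_N$. Note that $U\otimes L\cong U$, that $U^N=0$, and that $U^Q\neq0$ for every proper subgroup $Q$ of $N$. The source of our map is
\[
\colim_m\,\bigl((X\sma S^{mU})^{hN}\sma S^{[\alpha L]}\bigr)^{tC}.
\]
Let $F_m$ be the fiber of $(X\sma S^{mU})^{hN}\to\Phi^NX$. It suffices to prove that the connectivity of $(F_m\sma S^{[\alpha L]})^{tC}$ tends to infinity with $m$.

The spectrum $(X\sma S^{mU})^{hN}$ is the $N$-fixed point spectrum of the genuine $P$-spectrum $F(EP_+,X)\sma S^{mU}$. Isotropy separation gives a finite $C$-equivariant filtration of $F_m$, with one quotient for each $P$-conjugacy class of proper subgroups $Q<N$. If $W_PQ=W_NQ$, the quotient is induced from the trivial subgroup of $C$, so it does not contribute to the Tate construction. Otherwise $W_PQ/W_NQ=C$, and the quotient is
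\[
(\Phi^QX\sma S^{mU^Q})_{hW_NQ}.
\]
The index of $Q$ in $P$ is at least $p^2$, so every subgroup of order $p$ in $W_PQ$ comes from a proper subgroup of $P$. By Lemma \ref{lem:phi}, the object $\Phi^QX$ is cellular on these subgroups. Thus Lemma \ref{lem:connectivity} applies to the group $W_PQ$, the object $\Phi^QX$ and the representation $U^Q$. After smashing the quotient with $S^{[\alpha L]}$, all its integer weights are at least $2m-d'$, for a constant $d'$. Proposition \ref{prop:adams} now gives the required connectivity.
\end{proof}

\begin{proposition}\label{prop:noncyclic}
Suppose that $P$ is not cyclic and that $X\in\cD(P)$ is cellular on every proper subgroup. Then all weights of $\Phi^NX$ are integers.
\end{proposition}

\begin{proof}
Choose a normal subgroup $Q\le N$ of $P$ such that $P/Q$ is elementary abelian of rank two. By Lemma \ref{lem:phi} we may replace $X$ by $\Phi^QX$. So we assume that $P=V\cong N\times C$ has rank two, and then $\Phi^NX=X^{tN}$.

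Suppose that $X^{tN}$ has a weight that is not an integer. Then there is $\alpha\notin\bZ$ such that $X^{tN}\sma Z$ has an integer weight, where $Z=S^{[\alpha L]}$. Proposition \ref{prop:adams} gives a class $\phi\in\pi_d(X^{tN}\sma Z)^{tC}$ represented by a map that is nonzero on Borel cohomology, however large we take $m$. In particular, $\phi$ has nonzero image in $\pi_d(H\sma X^{tN}\sma Z)^{tC}$. By Proposition \ref{prop:key}, the class $\phi$ comes from an element of $\pi_d(X\sma S^{m\bar\rho_V}\sma Z)^{hV}$ for some $m$. The Hurewicz image of that element is a Steenrod-invariant class
\[
z\in H^*_V(X^\vee\sma S^{-m\bar\rho_V})\cdot u,
\]
where $X^\vee$ is the dual of $X$ and $u$ is the Thom class of $Z^{-1}$.

The module $Rz$ is a quotient of a shift of $R$, so it is integral. By Lemma \ref{lem:integral}, it is also of the form $Mu$ with $M$ integral. But $u$ has a non-integer weight at each point $v\in V\smallsetminus N$, so the fiber of $Rz$ at $v$ must vanish. Hence $z$ has a nonzero annihilator, and by Serre's theorem it is killed by a power of $e$. Increasing $m$ by one multiplies $z$ by the Euler class of $\bar\rho_V$, which is a multiple of $e$. So $z$ vanishes in $\pi_*\Phi^V(H\sma X\sma Z)$.

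It follows that $\phi$ maps to zero in the homotopy of
\[
((H\sma X)^{tN}\sma Z)^{tC}\simeq(H^{tN}\sma X^{tN}\sma Z)^{tC},
\]
where the equivalence is that of Lemma \ref{lem:phi}(i). The group $C$ acts trivially on $H^{tN}$, and the unit $H\to H^{tN}$ is split injective. So $\phi$ maps to zero in $\pi_d(H\sma X^{tN}\sma Z)^{tC}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $X\in\cD(P)$ be cellular on every proper subgroup. Then $X$ is cellular if and only if all weights of $\Phi^NX$ are integers.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:orderp}, the condition says that $\Phi^NX$ is cellular. It is necessary by Lemma \ref{lem:phi}. Assume that it holds. By Proposition \ref{prop:key}, the $\bS$-module $A=\Phi^PX\simeq(\Phi^NX)^{tC}$ is perfect. The identity of $A$ therefore lifts to $(X\sma S^{m\bar\rho_P})^{hP}$ for some $m$. This gives a map
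\[
A\sma S^{-m\bar\rho_P}\arr X
\]
with cellular source, which induces an equivalence on $\Phi^P$. Let $Y$ be its cofiber. Then $Y$ is cellular on proper subgroups, $\Phi^NY$ is cellular, and $(\Phi^NY)^{tC}\simeq\Phi^PY\simeq0$. Applying Proposition \ref{prop:key} to $Y\sma Y^\vee$, and then Lemma \ref{lem:phi}(i) twice, we find
\[
\Phi^P(Y\sma Y^\vee)\simeq(\Phi^NY)^{tC}\sma(\Phi^NY^\vee)^{tC}\simeq0.
\]
So the identity of $Y$ dies in the colimit defining this spectrum. In other words, the map $Y\to Y\sma S^{k\bar\rho_P}$ is null for some $k$. Thus $Y$ is a retract of $Y\sma S(k\bar\rho_P)_+$. The latter is built from finitely many objects induced from restrictions of $Y$ to proper subgroups, so it is cellular. Hence $Y$ and $X$ are cellular.
\end{proof}

\begin{theorem}\label{thm:cyclic}
Let $G$ be a finite group. An object of $\cD(G)$ is cellular if and only if it is cellular on every cyclic $p$-subgroup.
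\end{theorem}

\begin{proof}
We may pass to a Sylow subgroup. The result then follows from Propositions \ref{prop:noncyclic} and \ref{prop:criterion} by induction on the order of the group.
\end{proof}

\begin{definition}\label{def:exponent}
Suppose that $P$ is cyclic and that $X\in\cD(P)$ is cellular on $N$. The \emph{exponents} of $X$ are the images of the weights of $\Phi^NX$ in $\Lambda/\bZ\cong\bZ_p/\bZ$.
\end{definition}

There are finitely many exponents, and by Proposition \ref{prop:criterion} the object $X$ is cellular precisely when none is nonzero. For example, $S^{[\alpha L]}$ has the single exponent $\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:descent}]
The colimit of the spaces $(P/K)_{hP}=BK$ over the orbit category of $\cF$ is $(E\cF)_{hP}\simeq BP$. Hence $\cD(P)$ is the limit of the categories $\cD(K)$. By \S\ref{sec:cellular}, the functor in the theorem is then the inclusion of the cellular objects of $\cD(P)$ into the objects that are cellular on each $K\in\cF$. If $\cF$ contains the cyclic subgroups, this is an equivalence by Theorem \ref{thm:cyclic}.

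Suppose instead that a cyclic subgroup $K_0$ is not in $\cF$. Consider the class function with value $|P|$ on the generators of the conjugates of $K_0$, and value zero elsewhere. Its inner products with the irreducible characters are rational algebraic integers, so it is the character of a virtual representation $U$. The restriction of $U$ to every $K\in\cF$ is zero. Its restriction to $K_0$ is $|P|/p$ times the inflation of $p-\mathbb C[C]$, where $C$ is the quotient of $K_0$ of order $p$. Thus $S^{[\alpha U]}$ is trivial on the members of $\cF$, while on $K_0$ it has the exponent $-\alpha(p-1)|P|/p$. For irrational $\alpha$ it is not cellular.
\end{proof}

\section{Diagonals}\label{sec:diagonals}

We write $C'$ for the group of order $p$ that permutes the factors of a $p$-th smash power. We recall three facts about the natural Tate diagonal $\Delta\colon Y\to(Y^{\sma p})^{tC'}$.
\begin{itemize}
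\item For bounded below $Y$ it is a $p$-completion \cite[Theorem III.1.7]{NS}.
\item For a suspension spectrum it is induced by the diagonal of the space \cite[Lemma IV.3.1]{NS}.
\item The composite $H\to(H^{\sma p})^{tC'}\to H^{tC'}\simeq\prod_j\Sigma^jH$ has as its nonzero components the operations $\mathrm{Sq}^j$ if $p=2$, and $\pm\mathrm P^i$ and $\pm\beta\mathrm P^i$ if $p$ is odd \cite[Theorem IV.1.15]{NS}.
\end{itemize}

\begin{proposition}\label{prop:diagonal}
Let $X\in\cD(G)$, and let $C'$ act trivially on $X$. If there is a $(G\times C')$-map $X\to X^{\sma p}$ that induces an equivalence on $(-)^{tC'}$, then $X$ is cellular.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:cyclic} we may assume that $G$ is a nontrivial cyclic $p$-group. Let $N$ be its maximal subgroup and put $C=G/N$. By induction on the order, $X$ is cellular on $N$.

We first observe that $X^{\sma p}$ is cellular on $N\times C'$. Given a cofiber sequence $X'\to X\to X''$, the object $X^{\sma p}$ has a filtration whose quotients are $X'^{\sma p}$, $X''^{\sma p}$, and objects induced from $N$ that are smash products of copies of $X'$ and $X''$. So the cellular objects of $\cD(N)$ with cellular $p$-th power form a thick subcategory. This subcategory contains the orbits, which proves the observation.

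Let $Z$ be the cofiber of $X\to X^{\sma p}$. It is cellular on $N\times C'$, so Lemma \ref{lem:phi}(ii) gives
\[
(\Phi^NZ)^{tC'}\simeq\Phi^{N\times C'}Z\simeq\Phi^N(Z^{tC'})\simeq0.
\]
Put $Y=\Phi^NX$. By Lemma \ref{lem:phi}(i), applying $\Phi^N$ to the given map yields a $(C\times C')$-map $Y\to Y^{\sma p}$, and we have just shown that it induces an equivalence on $(-)^{tC'}$. Since $Y\simeq Y^{tC'}$, the composite
\[
Y\arr(Y^{\sma p})^{hC'}\arr(Y^{\sma p})^{tC'}
\]
is an equivalence. It therefore has the form $\Delta\circ\phi$, for a $C$-equivariant self-equivalence $\phi$ of $Y$.

Let $z\colon Y\to\Sigma^mH$ be a class in $H^m_C(Y)$. Following the displayed composite by the $p$-th power of $z$ gives a $C$-map
\[
Y\arr\bigl((S^m)^{\sma p}\sma H\bigr)^{hC'}\arr\bigl((S^m)^{\sma p}\sma H\bigr)^{tC'}\simeq\prod_j\Sigma^{m+j}H.
\]
By naturality of $\Delta$, its components are the Steenrod operations applied to $\phi^*z$. The second arrow is a map of $H$-modules whose source has homotopy only in degrees at most $pm$. So the components in degrees above $pm$ vanish, which is the instability condition for $\phi^*z$. Hence $H^*_C(Y)$ is unstable. The weights of $Y$ are integers by Lemma \ref{lem:unstable}, and $X$ is cellular by Proposition \ref{prop:criterion}.
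\end{proof}

\section{Fiberwise dualizable spectra}\label{sec:integral}

We now return to integral spectra, and write $X_p$ for the $p$-completion of $X$. Every compact genuine $G$-spectrum is a retract of a finite $G$-spectrum, so either class may be used in the definition of geometric spectra. What remains is to compare the geometric spectra with the cellular ones. This requires an argument, since a map of spectra over $BG$ need not come from a map of $G$-spectra.

\begin{lemma}\label{lem:completion}
Every cellular object $X\in\cD(G)$ is a retract of the $p$-completion of a finite $G$-spectrum.
\end{lemma}

\begin{proof}
We may assume that $G=P$ is a $p$-group, and regard $X$ as an object of $\Sp^P_p$. After inverting $p$, genuine $P$-spectra split over the conjugacy classes of subgroups \cite[Appendix A]{GM}. So $X[1/p]$ lies in the product of the derived categories of the semisimple algebras $\mathbb Q_p[W_PQ]$. Hence there are a finite wedge $Y$ of shifts of orbits and maps $X\to Y_p\to X$ whose composite is $p^j$, for some $j$.

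The genuine $P$-spectrum $X/p^j$ is compact, because this holds when $X$ is the completion of an orbit. So the fiber $Y'$ of the composite $Y\to X\to X/p^j$ is compact. Its completion $Y'_p$ is the pullback of $p^j\colon X\to X$ along $Y_p\to X$. The factorization of $p^j$ provides a section of the projection $Y'_p\to X$.
\end{proof}

\begin{proposition}\label{prop:local}
A fiberwise dualizable spectrum $X$ over $BG$ is geometric if and only if $X_p$ is cellular for every prime $p$ dividing $|G|$.
\end{proposition}

\begin{proof}
The condition is clearly necessary. For the converse, let $\cT$ be the Verdier quotient of the fiberwise dualizable spectra by the perfect $\Sigma^\infty_+G$-modules. Its mapping spectra are the Tate constructions $(X^\vee\sma Y)^{tG}$ \cite[Lemma 4.2]{Kr}. For a finite spectrum $Z$ with $G$-action we have
\[
Z^{tG}\simeq\prod_{p\,\mid\,|G|}(Z_p)^{tG}.
\]
Indeed, Tate constructions commute with the limits of Postnikov towers \cite[Lemma I.2.6]{NS}, which reduces this to the same statement for the Tate cohomology of finitely generated modules. By Lemma \ref{lem:completion}, there is a finite $G$-spectrum $Y$ such that $X_p$ is a retract of $Y_p$ for each $p$ dividing $|G|$. Therefore $X$ is a retract of $Y$ in $\cT$. Since $\cT$ is stable, there is an equivalence $X\vee X'\simeq Y$ in $\cT$ for some $X'$.

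So $X\vee X'$ and $Y$ are connected by a zig-zag of maps whose cofibers are perfect $\Sigma^\infty_+G$-modules. A perfect module underlies a compact genuine $G$-spectrum that is both free and cofree. Hence every map between it and the underlying object of a genuine $G$-spectrum, in either direction, comes from a genuine map. It follows that the property of underlying a compact genuine $G$-spectrum passes along the zig-zag. Thus $X\vee X'$ has this property, and $X$ is geometric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is clear that (a) implies (b). If (b) holds, then each $X_p$ is cellular on the cyclic $p$-subgroups. It is cellular by Theorem \ref{thm:cyclic}, and (a) follows from Proposition \ref{prop:local}.

If (a) holds, then $Y=S^U\sma X$ is a retract of $\Sigma^\infty K$, for some representation $U$ and some finite based $G$-CW complex $K$. The diagonal of $K$ lifts the Tate diagonal of $\Sigma^\infty K$. By naturality, the composite
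\[
Y\arr\Sigma^\infty K\arr(\Sigma^\infty K^{\sma p})^{hC_p}\arr(Y^{\sma p})^{hC_p}
\]
lifts the Tate diagonal of $Y$. This proves (c).

Finally, suppose that (c) holds. The lift is adjoint to a $(G\times C_p)$-map $Y\to Y^{\sma p}$. After $p$-completion, the map it induces on Tate constructions is identified with the Tate diagonal, by the equivalence $Y_p\simeq(Y_p)^{tC_p}$. So it is an equivalence, and $Y_p$ is cellular by Proposition \ref{prop:diagonal}. Hence $X_p$ is cellular, and (a) follows from Proposition \ref{prop:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponents}]
We define the exponents of $X$ to be those of $X_p$. The criterion follows from Propositions \ref{prop:criterion} and \ref{prop:local}. Since $K$ is a $p$-group, completion gives a bijection from the oriented stable spherical fibrations over $BK$ to $[BK,BSL_1\bS]$. So each $S^{[\alpha L]}$ is the completion of an integral spherical fibration, which is trivial over the maximal subgroup. Finite wedges of these realize every finite set of exponents.
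\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spaces}]
The hypothesis makes the suspension spectrum of the fiber finite. The fiberwise diagonal of $E$ then verifies condition (c) of Theorem \ref{thm:main}, with $U=0$.
\end{proof}

\end{document}
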